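# The first measurable as the first inaccessible: bounds in the region of Woodin cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik, Hayut and Karagila showed that, in ZF, the least measurable cardinal can be the least strongly inaccessible cardinal. They bounded the consistency strength between $o(\kappa)=\kappa+1$ and a $\kappa^{++}$-supercompact cardinal. We improve both bounds. The statement yields inner models with $n$ Woodin cardinals for every $n$. It holds in a symmetric extension of a Nairian model, so by results of Woodin and Sargsyan it is consistent relative to a Woodin limit of Woodin cardinals.

## 1. Introduction

In ZF, an uncountable cardinal $\kappa$ is *inaccessible* if no $V_\gamma$ with $\gamma<\kappa$ maps cofinally into $\kappa$. It is *measurable* if it carries a nonprincipal $\kappa$-complete ultrafilter. A *normal measure* is a proper filter on $\kappa$, containing all tails, such that every regressive function is constant on a set in the filter. Such a filter is a $\kappa$-complete ultrafilter closed under diagonal intersections. Put
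$$\mathsf T=\mathsf{ZF}+\text{“the least inaccessible cardinal is the least measurable cardinal”.}$$

**Previous results.** Hayut and Karagila [HK] derived an inner model with $o(\kappa)\ge 2$ from $\mathsf T$. The best bounds known to me are those of Gitik, Hayut and Karagila [GHK]:

* GCH and a $\kappa^{++}$-supercompact cardinal give a model of $\mathsf T$.
* A non-Mahlo inaccessible measurable cardinal gives an inner model with $o(\kappa)\ge\kappa+1$.

They conjectured that neither bound is optimal. Adkisson and Ben-Neria [AB] obtained another model of $\mathsf T$ from choiceless large cardinals. Apter [Ap] and Mohammadpour, Rajala and Thei [MRT] used determinacy to treat weaker notions of inaccessibility, at cardinals $\le\Theta$. No such cardinal is inaccessible in the present sense.

**New results.** Following [BLS, GS], let $I_\xi=\bigcup_{\gamma<\xi}\gamma^\omega$ and $N^+_\xi=\mathrm{HOD}_{I_\xi}$. Let $(\mathsf N)$ be the theory

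> $\mathsf{ZF}+\mathsf{AD}^++V=L(\mathcal P(\mathbb R))+{}$“some $\xi<\Theta$ of uncountable cofinality is inaccessible in $N_\xi^+$”.

**Theorem 1.** *Assume $(\mathsf N)$, and let $\kappa$ be the least such $\xi$. Suppose there is no transitive model of ZFC with a supercompact cardinal. Then in a symmetric extension of $N_\kappa^+$, the cardinal $\kappa$ is the least inaccessible, is the least measurable, and carries a normal measure. Consequently, $\mathrm{Con}(\mathsf N)$ implies $\mathrm{Con}(\mathsf T)$.*

**Corollary 2.** *$\mathsf T$ is consistent relative to ZFC with a Woodin limit of Woodin cardinals.*

**Theorem 3 (ZF).** *Let $\kappa$ be inaccessible, measurable and not Mahlo. Then there is an inner model $N$ of ZFC in which $\kappa$ is measurable and $M_n^\#(y)$ exists for all $n<\omega$ and all $y\in V_\kappa^N$. In particular, $\mathsf T$ yields an inner model of Projective Determinacy, and inner models with $n$ Woodin cardinals for every $n$.*

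Theorem 3 uses only standard core model theory. Its main new ingredient is a covering property of the core model, Proposition 12. Theorem 1 uses recent theorems of Goldberg and Sargsyan. Corollary 2 also uses two results of Woodin and Sargsyan that are reported without proof in [BLS]. They are stated in §2.3 and used nowhere else.

The model of [GHK] also satisfies $\mathsf{DC}_{<\kappa}$ and choice below $\kappa$. I do not obtain these additional properties, and the exact strength of $\mathsf T$ remains open.

**Elementary facts.** We use the following theorems of ZF.

* Inaccessibility passes to inner models.
* A measurable $\lambda$ is regular and does not inject into $\mathcal P(\gamma)$ for any $\gamma<\lambda$. So it is inaccessible in every inner model of ZFC.
* If $\kappa$ is inaccessible, the set $C_\kappa$ of uncountable $\alpha<\kappa$ onto which no $V_\gamma$ with $\gamma<\alpha$ maps is club. Its members are strong limit cardinals in every inner model of ZFC, and its regular members are inaccessible. Hence the least inaccessible is not Mahlo: it has a club of singular cardinals.

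## 2. The upper bound

### 2.1 Singularizing measurable cardinals

The forcing below is Apter's [Ap]. We must check that it preserves inaccessibility in the strong sense.

**Proposition 4 (ZF).** *Let $\kappa$ be inaccessible with a normal measure $U$. Let $\Lambda\subseteq\kappa$, and let $\langle U_\lambda:\lambda\in\Lambda\rangle$ be a sequence with $U_\lambda$ a normal measure on $\lambda$. In some symmetric extension, every $\lambda\in\Lambda$ has cofinality $\omega$, $\kappa$ is inaccessible, and $U$ generates a normal measure.*

*Proof.* Call the ground model $W$. Force with the finite support product of the Prikry forcings for the $U_\lambda$, obtaining $g=\langle g_\lambda:\lambda\in\Lambda\rangle$. Let $\Gamma_\lambda$ be the set of finite modifications of $g_\lambda$, and put $\Gamma=\langle\Gamma_\lambda:\lambda\in\Lambda\rangle$. A *variant* of $g$ is obtained by replacing finitely many $g_\lambda$ by members of $\Gamma_\lambda$. Every variant is generic and gives the same extension and the same $\Gamma$.

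Let $W'$ consist of the sets hereditarily definable in $(W[g],\in,W)$ from $\Gamma$, members of $W$, and finitely many members of $\bigcup_\lambda\Gamma_\lambda$. This is a model of ZF, and a symmetric extension of $W$ [Gr]. It contains each $g_\lambda$.

A *stem* on a finite $e\subseteq\Lambda$ is a function $s$ on $e$ with $s(\lambda)\in[\lambda]^{<\omega}$. Let $g[e,n]$ be the stem consisting of the first $n$ points of each $g_\lambda$, $\lambda\in e$. A statement has *support* $e$ if its parameters are $\Gamma$, $g\restriction e$ and members of $W$.

If $p$ forces such a statement $\varphi$, then so does $p\restriction e$. Indeed, two conditions that agree on $e$ have extensions whose cones are isomorphic by exchanging stems outside $e$, and this isomorphism preserves the parameters.

Write $s\Vdash^*\varphi$ if some condition with domain $e$ and stem $s$ forces $\varphi$. Conditions with the same stem are compatible. Therefore, for $\varphi$ with support $e$,
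$$\varphi\text{ holds}\iff g[e,n]\Vdash^*\varphi\text{ for all large }n.\tag{1}$$

*The measure.* Let $f\in W'$ be regressive on $\kappa$, with support $e$. For a stem $s$ on $e$, let $f_s(\xi)$ be the $\beta<\xi$ such that $s\Vdash^* f(\xi)=\beta$, or $0$ if there is none. There are fewer than $\kappa$ stems on $e$, so all the $f_s$ are constant on a single set in $U$. By (1), $f$ is constant on the nonzero members of that set.

*A partition fact.* Let $\eta$ be an infinite cardinal of $W$, let $d\subseteq\Lambda\setminus(\eta+1)$ be finite, and let $c\in W$ map the stems on $d$ to subsets of $\eta$. We claim that
$$\langle c(g[d,n]):n<\omega\rangle\in W.\tag{2}$$
Rowbottom's argument assigns a canonical homogeneous set in $U_\lambda$ to each two-colouring of $[\lambda]^{<\omega}$, without using choice. For $\lambda=\max d$, regard $c$ as a sequence of fewer than $\lambda$ two-colourings, indexed by an ordinal below $\eta$ and a stem on $d\setminus\{\lambda\}$. Intersect their homogeneous sets. What remains is a colouring of stems on $d\setminus\{\lambda\}$ by $\omega$-sequences of subsets of $\eta$, which we again code as subsets of $\eta$.

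By induction we get measure one sets on which $c(t)$ depends only on $\langle |t(\lambda)|:\lambda\in d\rangle$. The same works above any fixed stem, so (2) follows by density.

*Inaccessibility.* In $W$ we define sets $X_\gamma\in V_\kappa$ of *codes*, for $\gamma<\kappa$. Each code $\sigma$ will have a finite support $e(\sigma)$ and a value $\sigma^g$, uniformly definable from $\sigma$, $\Gamma$ and $g\restriction e(\sigma)$.

Let $X_0=\varnothing$ and take unions at limits. Given $X_\gamma$, let $\eta<\kappa$ be the least infinite cardinal that bounds all its supports and does not inject into $\mathcal P(X_\gamma)$. Let $S$ be the set of stems on finite subsets of $\Lambda\cap(\eta+1)$. Form $X_{\gamma+1}$ by adding all
$$\sigma=(\gamma,e,\langle c_n:n<\omega\rangle),$$
where $e\subseteq\Lambda\cap(\eta+1)$ is finite and $c_n\subseteq X_\gamma\times S$. Put $e(\sigma)=e$. Let $\sigma^g$ be the set of all $\rho^h$ such that $\rho\in X_\gamma$, $h$ is a variant agreeing with $g$ on $e$, and
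$$(\rho,h[e\cup e(\rho),n])\in c_n\quad\text{for all large }n.\tag{3}$$
Only finitely many coordinates of $h$ matter here, so this is a definition from $\sigma$, $\Gamma$ and $g\restriction e$.

We show by induction that every member of $V_\gamma^{W'}$ is the value of a code in $X_\gamma$. Let $Y\subseteq V_\gamma^{W'}$ belong to $W'$. Write its support as $e\cup d$, with $e\subseteq\eta+1$ and $d$ above $\eta$. For a stem $t$ on $d$, put
$$c(t)=\{(\rho,s):\rho\in X_\gamma,\ s\text{ is a stem on }e\cup e(\rho),\ s\cup t\Vdash^*\rho^{\dot g}\in \dot Y\}.$$
For each $s\in S$, the $s$-sections of the sets $c(t)$ form a canonically wellordered subfamily of $\mathcal P(X_\gamma)$, of size less than $\eta$. So the values of $c$ can be coded by subsets of $\eta$. By (2), the sequence $c_n=c(g[d,n])$ belongs to $W$.

Let $\sigma=(\gamma,e,\langle c_n\rangle)$. In computing $\sigma^g$ we may restrict to variants $h$ that also agree with $g$ on $d$. These interpret $\dot Y$ as $Y$. By (1) applied to $h$, condition (3) says exactly that $\rho^h\in Y$. With the induction hypothesis this gives $\sigma^g=Y$.

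Finally, let $F:V_\gamma^{W'}\to\kappa$ belong to $W'$, with support $e$. By (1), each value of $F$ is the unique $\beta$ such that $s\Vdash^*\dot F(\rho^{\dot g})=\beta$, for some $\rho\in X_\gamma$ and some stem $s$ on $e\cup e(\rho)$. So the range of $F$ is contained in the image, in $W$, of a member of $V_\kappa^W$. It is therefore bounded. ∎

### 2.2 Proof of Theorem 1

Here a *measure* is a countably complete ultrafilter. It is *weakly normal* if it contains all tails and every regressive function is bounded on a measure one set. Write $H_s=\mathrm{HOD}_{\{s\}}$. The first three facts assume $\mathsf{AD}^++V=L(\mathcal P(\mathbb R))$.

* **(D1)** (Kunen.) Every measure on an ordinal below $\Theta$ is ordinal definable.
* **(D2)** [GS, §3.1] Every $\lambda<\Theta$ of uncountable cofinality carries a weakly normal measure concentrating on ordinals of cofinality $\omega$.
* **(D3)** [GS, §2] For every $s\in\mathrm{Ord}^\omega$, the model $H_s$ satisfies the Ultrapower Axiom UA. Every measure of $H_s$ extends to a countably complete filter in $V$.
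* **(D4)** [Go, Theorem 7.2.14 and Chapters 7–8] Assume ZFC + UA. Let $\lambda$ be inaccessible, and let $Z$ be a weakly normal measure on $\lambda$ concentrating on ordinals whose cofinality carries no uniform measure. Then $Z$ is the Ketonen least uniform measure on $\lambda$. Its completeness is either $\lambda$ or a cardinal that is $\gamma$-supercompact for all $\gamma<\lambda$.

Let $Z_\lambda$ be the OD-least measure as in (D2). Studying $Z_\lambda$ through UA in the models $H_s$ is the method of [GS].

**Lemma 5.** *Under the hypotheses of Theorem 1, let $W=N_\kappa^+$. If $\lambda\le\kappa$ is inaccessible in $H_s$ for every $s\in I_\kappa$, then $Z_\lambda\cap W$ is a normal measure on $\lambda$ in $W$.*

*Proof.* First, $\mathrm{cf}(\lambda)>\omega$. For $\lambda=\kappa$ this is assumed. For $\lambda<\kappa$, a cofinal $\omega$-sequence $s$ would singularize $\lambda$ in $H_s$.

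Fix $s\in I_\kappa$. By (D1), $Z_\lambda\cap H_s$ belongs to $H_s$, where it is a weakly normal measure. If $\mathrm{cf}(\alpha)=\omega$, then $\mathrm{cf}^{H_s}(\alpha)$ has cofinality $\omega$ in $V$. By (D3) it carries no uniform measure in $H_s$. So (D4) applies in $H_s$.

Since $V_\lambda^{H_s}$ has no supercompact cardinal, $Z_\lambda\cap H_s$ is $\lambda$-complete in $H_s$, and hence normal there. Every regressive function on $\lambda$ in $W$ lies in some $H_s$, and $Z_\lambda\cap W\in W$ by (D1). ∎

*Proof of Theorem 1.* The cardinal $\kappa$ is the least inaccessible of $W$. Indeed, a smaller inaccessible $\xi$ would have uncountable cofinality in $V$, since $\xi^\omega\subseteq W$. It would also be inaccessible in $N^+_\xi\subseteq W$, contrary to the choice of $\kappa$.

By Lemma 5, $\kappa$ carries a normal measure in $W$. Let $\Lambda$ be the set of $\lambda<\kappa$ that are inaccessible in every $H_s$ with $s\in I_\kappa$. The sequence $\langle Z_\lambda\cap W:\lambda\in\Lambda\rangle$ is ordinal definable, so it belongs to $W$. By Lemma 5 it consists of normal measures. Let $W'$ be given by Proposition 4.

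In $W'$, $\kappa$ is inaccessible and carries a normal measure. It is still the least inaccessible, because inaccessibility passes to $W$. If $\lambda<\kappa$ were measurable in $W'$, it would be inaccessible in each of the ZFC models $H_s\subseteq W'$. Then $\lambda\in\Lambda$, so $\lambda$ has cofinality $\omega$ in $W'$, a contradiction.

For the consistency statement, it remains to consider a model of $(\mathsf N)$ that contains a transitive model with a supercompact cardinal. In that case we force GCH over this transitive model, preserving supercompactness, and apply [GHK]. ∎

### 2.3 Proof of Corollary 2

For a successor member $\delta$ of the Solovay sequence, the Nairian model at $\delta$ is
$$N_\delta=\bigcup_{\gamma<\delta}L_\gamma\big(V_\gamma^{\mathrm{HOD}}\cup\gamma^\omega\big).$$
The introduction of [BLS] reports the following two results.

* (Woodin.) In a model of $\mathsf{AD}^++V=L(\mathcal P(\mathbb R))$ with the short extender HOD analysis, if such a $\delta$ is a limit of Woodin cardinals in HOD, then $N_\delta\models\mathsf{ZF}$.
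* (Sargsyan.) The hypothesis of Woodin's theorem is equiconsistent with a Woodin limit of Woodin cardinals.

So it suffices to prove the following.

**Proposition 6.** *Assume $\mathsf{AD}^++V=L(\mathcal P(\mathbb R))$. If $\delta$ is a successor member of the Solovay sequence and $N_\delta\models\mathsf{ZF}$, then $(\mathsf N)$ holds.*

*Proof.* We use three known facts. For $\gamma<\delta$, no OD function maps $\gamma^\omega$ onto $\delta$. The cardinal $\delta$ is Woodin in HOD [KW]. Every OD subset of $\gamma^\omega$, for $\gamma<\Theta$, has an $\infty$-Borel code in HOD ([IT], extending a theorem of Woodin). Such a code is built from the statements $s(n)=\beta$ by negations and wellordered disjunctions.

Write $N=N_\delta$ and fix $\gamma<\delta$. In an OD sequence of subsets of $\gamma^\omega$, fewer than $\delta$ terms contribute a new point to the union. Discarding the other terms recursively turns each code into an equivalent code in $V_\delta^{\mathrm{HOD}}$. Hence every OD subset of $\gamma^\omega$ belongs to $N$. Taking sections, every subset of $\gamma^\omega$ in $N_\delta^+$ belongs to $N$.

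Each level in the definition of $N$ is the image of some $\gamma^\omega$, $\gamma<\delta$, under an OD map in $N$. By induction, $V_\beta^{N_\delta^+}=V_\beta^N$ for all $\beta<\delta$.

Let $f(\beta)$ be the least $\gamma<\delta$ such that $V_\beta^N$ is contained in an OD image of $\gamma^\omega$ and does not map onto $\gamma$ in $N$. Then $f\in\mathrm{HOD}$. Choose $\xi<\delta$ closed under $f$ and measurable in HOD. By (D3), $\mathrm{cf}(\xi)>\omega$.

Suppose $\xi$ is not inaccessible in $N_\xi^+$. Absorbing the parameter from $I_\xi$ into the domain, we get an OD cofinal map $\gamma^\omega\to\xi$ with $\gamma<\xi$. Its range is in HOD, so it has order type $\xi$. The induced prewellordering of $\gamma^\omega$ belongs to $N$. Thus $N$ maps $\gamma^\omega$ onto $\xi$, contradicting $f(\gamma+\omega)<\xi$. ∎

## 3. The lower bound

We work in ZFC until the final proof. The plan is to show that the core model has a property we call tightness at every strong limit cardinal of cofinality $\omega$ that it considers inaccessible. A club of singularizable cardinals then produces a failure of tightness.

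### 3.1 Background

Premice are Mitchell–Steel premice over a fixed infinite set of ordinals $x$. All are $\omega$-small: no critical point of an extender on the sequence has infinitely many Woodin cardinals below it in its own level. We write $M|\tau$ for an initial segment of $M$, and $M\|\tau$ for its passive version. Cofinalities are computed in the ambient universe.

**Fact 7** ([St1, §§5–8], [MSS], [MS]; see also [Sc]). *Let $\Omega$ be measurable, and suppose $M_n^\#(y)$ fails to exist for some $n$ and some $y\in V_\Omega$. Then for some $x\in V_\Omega$ the core model $K$ over $x$, of height $\Omega$, exists. It is unchanged by forcing in $V_\Omega$. In $V$ and in each such extension:*

* **(K1)** *$K$ is $\omega$-small and $(\Omega+1)$-iterable, and has no Woodin cardinal above $\sup x$.*
* **(K2)** *$\mathrm{cf}(\gamma^{+K})\ge|\gamma|$ for every $K$-cardinal $\gamma$ with $(\sup x)^{++}\le\gamma<\Omega$.*
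* **(K3)** *For each $\Omega_0<\Omega$, there is a nondropping normal iterate $W$ of $K$, with critical points above $\Omega_0$, that is a very soundness witness for $K|\Omega_0$. In particular, $W$ is iterable and universal, $\Omega$ is thick in $W$, and $W$ has the hull and definability properties below $\Omega_0$.*

We also use the following standard facts [St2].

* **(F1)** In a normal tree, if $\zeta<\theta$, then $M_\zeta$ and $M_\theta$ agree below $\mathrm{lh}(E_\zeta)$, which is a successor cardinal of $M_\theta$. If $E$ is used before $F$ on a branch, then $\nu(E)\le\mathrm{crit}(F)$.
* **(F2)** Suppose the branch to $\theta$ drops and has final degree $k$. Then $M_\theta$ is $k$-sound. Its $k$-th reduct is the $\Sigma_1$ hull of finitely many parameters and the ordinals below $\nu_\theta$, where $\nu_\theta$ is the supremum of the $\nu(E)$ along the branch.
* **(F3)** If $E$ is on the sequence of $M$ and $\gamma<\nu(E)$, then $E\restriction\gamma\in M\|\mathrm{lh}(E)$.
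* **(F4)** (Condensation.) If $\sigma:P\to K|\xi$ is fully elementary and $\mathrm{crit}(\sigma)=\rho_\omega(P)$ is a cardinal of $K$, then $P$ is an initial segment of $K$.

### 3.2 Tight and thin blocks

A *frame* is a passive premouse $B$ such that $\mathrm{cf}(o(B))>\omega$ and $B$ has a largest cardinal $a=a_B>\sup x$, which is inaccessible in $B$. A *block* is a frame with $\mathrm{cf}(a)=\omega$ and $\mathrm{cf}(o(B))=\omega_1$. A *block of $M$* is a block of the form $M\|\tau$.

Let $\langle\cdot,\cdot\rangle$ be Gödel pairing. For $R\subseteq a\times a$ put
$$R_s=\{y:(s,y)\in R\},\qquad R^t=\{(s,y):(\langle t,s\rangle,y)\in R\}.$$
Let $\beta\le a$ be a limit cardinal of $B$, and let $A\subseteq\beta$. Say that $R$ *catches* $(\beta,A)$ if for some $s<\beta$,

* either $R_s\cap\beta=A$,
* or $R_s$ is nonempty and disjoint from $\beta$.

If $R^t$ catches $(\beta,A)$ and $t<\beta$, then $R$ catches it too.

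**Definition.** Let $B$ be a frame with $\mathrm{cf}(a)=\omega$.

* $B$ is *tight* if the following holds. Whenever $\beta_n<a$ are limit cardinals of $B$ converging to $a$, and $A_n\in\mathcal P(\beta_n)\cap B$, some $R\in B$ catches $(\beta_n,A_n)$ for infinitely many $n$.
* $B$ is *thin* if $\mathcal P(a)\cap B=\bigcup_{n<\omega}Y_n$, and there are $\gamma_n<a$ with the following property. For all $n$ and all $\delta<a$, the set $\{A\cap\delta:A\in Y_n\}$ is contained in a member of $B$ of $B$-cardinality at most $\gamma_n$.

Neither the sequences nor the sets $Y_n$ need belong to $B$.

We will use this observation twice.

> $(\dagger)$ If $B$ is a block, then $o(B)$ is not the union of an increasing wellordered chain of sets, each bounded in $o(B)$ and having bounded intersection with $a$.

Otherwise $a$ and $o(B)$ would both have the cofinality of the chain.

**Lemma 8.** *Let $B=P\|\tau$ be a block, where $\tau$ is a cardinal of $P$ or $\tau=o(P)$. Suppose $P$ is $k$-sound, with $k<\omega$.*

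1. *If $\rho_k(P)>a$, then the $k$-th reduct of $P$ is not the $\Sigma_1$ hull of finitely many parameters and a bounded subset of $a$.*
2. *If $\rho_k(P)\le a$, then $B$ is thin.*

*Proof.* (1) The reduct is amenable and has height at least $\tau$. Suppose it is the hull of $\gamma\cup\{p\}$, with $\gamma<a$. Restrict the witnesses for its $\Sigma_1$ Skolem function to successive levels. This writes $\tau$ as an increasing union of sets that belong to $P$ and have size less than $a$ there, contradicting $(\dagger)$.

(2) Take $k$ least with $\rho_k(P)\le a$, and fix infinite $B$-cardinals $\gamma_n$ cofinal in $a$.

Suppose $k>0$. By (1) and soundness, $\rho_k(P)=a$. Let $h$ be the $\Sigma_1$ Skolem function of the $(k-1)$-st reduct, with the standard parameter built in, so that $h[a]$ is the whole reduct. Put $Y_n=h[\gamma_n]\cap\mathcal P(a)$. For $\delta<a$, the relation
$$\{(s,y)\in\gamma_n\times\delta: h(s)\text{ is defined and }y\in h(s)\}$$
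is $\Sigma_1$ over the reduct and bounded below $\rho_k(P)$. So it belongs to $B$. Its sections include all $A\cap\delta$ with $A\in Y_n$.

Suppose $k=0$. Then $P$ is active of type III, and its top extender $F$ has $\nu(F)=a$. Let $\mu=\mathrm{crit}(F)$, and assume $\gamma_0\ge\mu^{+B}$. Every $A\in\mathcal P(a)\cap B$ has the form $i_F(f)(s)$, with $f\in P|\mu^{+P}$ and $s\in[a]^{<\omega}$. Let $Y_n$ consist of those for which $s\subseteq\gamma_n$. Their intersections with $\delta$ are computed from $f$, $s$ and $F\restriction\max(\gamma_n,\delta)$. This restriction belongs to $B$ by (F3), and there are only $\gamma_n$ pairs $(f,s)$. ∎

### 3.3 Iteration maps between frames

Let $i:B\to B'$ be a cofinal $\Sigma_0$-elementary map between frames, with $i(a)=a'$, where $a'=a_{B'}$. It is then $\Sigma_1$-elementary. Call $i$ a *step* if it has a critical point $\mu\le a$ and there is $\nu\in(\mu,i(\mu)]$ such that:

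* **(S1)** Every member of $B'$ is $i(F)(s)$ for some $s\in[\nu]^{<\omega}$ and some function $F\in B$ on $[\mu]^{<\omega}$.
* **(S2)** $\mathcal P(\mu)\cap B=\mathcal P(\mu)\cap B'$.
* **(S3)** If $\beta\in(\mu,\nu)$ is a limit cardinal of $B'$, then $i(f)(s)\ge\beta$ for some $s<\beta$ and some $f:\mu\to\mu$ in $B$.

A *chain map* is a wellordered composition of steps, with direct limits at limit stages.

**Lemma 9.** *Let $i:M\to M'$ be the embedding along a segment of a branch of an iteration tree, of constant degree $k$ and without drops. Let $B,B'$ be frames that are passive initial segments of $M,M'$, each ending at a cardinal or at the height of its model. Suppose that:*

* *$i$ maps $B$ cofinally into $B'$, and $i(a)=a'<\rho_k(M')$;*
* *each critical point is at most the current image of $a$.*

*Then $i\restriction B$ is a chain map.*

*Proof.* The preimages of $B'$ in the intermediate models are frames, and they form direct limits at limit stages. So it suffices to treat one ultrapower, by an extender $E$ with critical point $\mu$. Put $\nu=\nu(E)$.

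By cofinality, each member of $B'$ is represented by a function into a member of $B$. That function is coded by a subset of $a$. Since $a<\rho_k(M)$, it belongs to $M$ even in the case of a fine ultrapower, and hence to $B$. This gives (S1). Property (S2) is the weak amenability of $E$.

Suppose (S3) fails at $\beta$. Then the ultrapower by $E\restriction\beta$ sends $\mu$ to $\beta$ and $B|\mu$ to $B'|\beta$. By (F3), $E\restriction\beta$ belongs to the ZFC model $B'|i(\mu)$. So $\mu$ is superstrong in that model, and hence a limit of Woodin cardinals there. This contradicts $\omega$-smallness. ∎

For a relation $R$ put $\widehat R=\{\langle t,y\rangle:(t,y)\in R\}$. Define $R^+$ by
$$R^+_{\langle s,0\rangle}=R_s,\qquad R^+_{\langle s,t+1\rangle}=\{y:\langle t,y\rangle\in R_s\},$$
with all other sections empty. If $R\subseteq\gamma\times\gamma$ for an infinite cardinal $\gamma$, then $R^+\subseteq\gamma\times\gamma$.

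**Lemma 10.** *Let $i:B\to B'$ be a chain map. Let $\beta\le a'$ be a limit cardinal of $B'$, and let $A\in\mathcal P(\beta)\cap B'$. Let $\beta^*$ be least with $i(\beta^*)\ge\beta$. Then $\beta^*$ is a limit cardinal of $B$, and:*

1. *There is $R\subseteq\beta^*\times\beta^*$ in $B$ such that $i(R)$ catches $(\beta,A)$.*
2. *For any such $R$, if $Q\in B$ catches $(\beta^*,\widehat R)$, then $i(Q^+)$ catches $(\beta,A)$.*

*Proof.* If $\gamma<\beta^*$, then $i(\gamma^{+B})=i(\gamma)^{+B'}<\beta$. So $\beta^*$ is a limit cardinal.

We prove (2) first. Let $s<\beta^*$ witness that $Q$ catches $(\beta^*,\widehat R)$. Then $i(s)<\beta$. If $Q_s$ is nonempty and disjoint from $\beta^*$, the section of $i(Q^+)$ at $\langle i(s),0\rangle$ is nonempty and disjoint from $\beta$.

Otherwise $Q_s\cap\beta^*=\widehat R$. Then for every $t<\beta$,
$$i(Q^+)_{\langle i(s),t+1\rangle}\cap i(\beta^*)=i(R)_t.$$
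If $t$ witnesses that $i(R)$ catches $(\beta,A)$, then $\langle i(s),t+1\rangle$ is a witness for $i(Q^+)$.

For (1), first let $i$ be a step. There are three cases.

* If $\beta\le\mu$, then $A\in B$ by (S2). Take $R=\{0\}\times A$.
* If $\mu<\beta<\nu$, then $\beta^*=\mu$. Take the graph of a function given by (S3).
* If $\nu\le\beta$, write $A=i(F)(s)$, where we may assume $F(u)\subseteq\beta^*$ for all $u$. Let the section of $R$ at the Gödel code of $u$ be $F(u)$. The code of $s$ is below $\beta$.

Property (1) is preserved by composition. Let $i=i_1\circ i_0$, and choose $\beta_1,R_1$ as in (1) for $i_1$. Then choose $R$ such that $i_0(R)$ catches $(\beta_1,\widehat{R_1})$. By (2) for $i_1$, the relation $R^+$ works for $i$.

At a limit stage, factor $i=i_1\circ i_0$ through an earlier stage, so that $(\beta,A)=i_1(\beta_1,A_1)$. Then $R_1=\{0\}\times A_1$ works for $i_1$, and we compose as before. ∎

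**Lemma 11.** *Let $i:B\to B'$ be a chain map, and let $B'$ be a block.*

1. *If $\sup i[a]<a'$, then $B'$ is tight.*
2. *If $\sup i[a]=a'$, then $B$ is a block. In this case $B$ is tight if and only if $B'$ is tight, and $B$ is thin if and only if $B'$ is thin.*

*Proof.* Proper initial segments of $B$ have size at most $a$ in $B$. Since $\mathrm{cf}(o(B))>\omega$, any countably many relations on $a$ in $B$ have the form $R^{t_n}$ for a single $R\in B$. Since $i$ is cofinal, every relation on $a'$ in $B'$ has the form $i(R)^t$, with $R\in B$ and $t<a'$.

(1) Let $(\beta_n,A_n)$ be given for $B'$. For large $n$ we have $\beta_n^*=a$. By Lemma 10(1) there are $R\in B$ and $t_n<a$ such that $i(R^{t_n})$ catches $(\beta_n,A_n)$. Since $i(t_n)<\beta_n$ for large $n$, the relation $i(R)$ catches almost all these pairs.

(2) Both cofinalities are preserved, so $B$ is a block. We prove the four implications.

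*If $B$ is tight, so is $B'$.* Given $(\beta_n,A_n)$ for $B'$, the ordinals $\beta_n^*<a$ converge to $a$. Choose relations $R(n)$ by Lemma 10(1). Choose $Q\in B$ catching $(\beta_n^*,\widehat{R(n)})$ infinitely often. By Lemma 10(2), $i(Q^+)$ is as required.

*If $B'$ is tight, so is $B$.* Given $(\beta_n,A_n)$ for $B$, let $i(R)^t$ catch $(i(\beta_n),i(A_n))$ infinitely often. Eventually $t<i(\beta_n)$. By elementarity, $R$ catches $(\beta_n,A_n)$ infinitely often.

*If $B$ is thin, so is $B'$.* Let $Y_n,\gamma_n$ witness thinness, and let $\delta_m$ be infinite cardinals cofinal in $a$. The families
$$Y'_{n,m}=\big\{\{y:\langle t,y\rangle\in i(A)\}:A\in Y_n,\ t<i(\delta_m)\big\}$$
cover $\mathcal P(a')\cap B'$. Let $\delta\in(\delta_m,a)$ be a cardinal, and let $Z\in B$, of size at most $\gamma_n$, contain all $A\cap\delta$ with $A\in Y_n$. The intersections of members of $Y'_{n,m}$ with $i(\delta)$ are computed from members of $i(Z)$ and ordinals below $i(\delta_m)$. So they lie in a set in $B'$ of size at most $i(\max(\gamma_n,\delta_m))$.

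*If $B'$ is thin, so is $B$.* We take preimages of the witnessing families. It suffices to prove the following for infinite $B$-cardinals $\gamma<a$:

> If $Z\in B'$ and $|Z|^{B'}\le i(\gamma)$, then $i^{-1}[Z]$ is contained in some $Z^*\in B$ with $|Z^*|^B\le\gamma$.

This property is preserved by composition. It is also preserved at direct limits, since $Z$ comes from an earlier stage. So let $i$ be a step.

By (S1), applied to an enumeration of $Z$, there is $Z_0\in B$ of size at most $\max(\mu,\gamma)$ with $Z\subseteq i(Z_0)$. If $\gamma\ge\mu$, take $Z^*=Z_0$. Otherwise let $e\in B$ be a bijection from some $\mu'\le\mu$ onto $Z_0$. By (S2), the set $\{\eta<\mu':i(e)(\eta)\in Z\}$ belongs to $B$ and has size at most $\gamma$ there. Its image under $e$ is $i^{-1}[Z]$. ∎

### 3.4 The core model is tight

**Proposition 12.** *Let $K$ be as in Fact 7. Let $\alpha\in(\sup x,\Omega)$ be a strong limit cardinal of cofinality $\omega$ that is inaccessible in $K$. Then $K\|\alpha^{+K}$ is tight.*

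As in the covering lemma [MSS], we compare a countably closed hull with a soundness witness. Because of Lemma 11, we need not show that the hull does not move.

*Proof.* By (K2), $\alpha^{+K}=\alpha^+$.

For a frame $B$, let $D_B$ be the first $D\subseteq a$ in the order of construction of $B$ such that
$$(B|a,D)\models\text{“no cardinal is }D\text{-strong”},$$
if there is such a $D$. By $\Sigma_1$-elementarity, for a chain map $i:B\to B'$, the set $D_B$ exists if and only if $D_{B'}$ does. In that case $i(D_B)=D_{B'}$.

By (K1), $D=D_{K\|\alpha^+}$ exists. Choose $\chi$ with $(\sup x)^{++}<\chi<\alpha$ and
$$(K|\chi,D\cap\chi)\prec(K|\alpha,D).$$
Then $\chi$ is a limit cardinal of $K$. Call a block $B$ *bad* if:

* $a_B>\chi$ and $B|\chi=K|\chi$;
* $D_B$ exists and $D_B\cap\chi=D\cap\chi$;
* $B$ is neither tight nor thin.

The height $\tau$ of a bad block of $M$ is a cardinal of $M$ or equals $o(M)$. Otherwise Lemma 8(2) applies to the first level of $M$ of height at least $\tau$ that projects to $a_B$ or below.

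In particular, $K$ has no bad block. Its height would be $a_B^{+K}$, which has cofinality greater than $\omega_1$ by (K2).

**Claim.** *Let $M_0\models\mathsf{ZFC}$ be a premouse with no bad block, in which $\chi$ is a cardinal and $M_0|\chi=K|\chi$. Let $\mathcal T$ be a normal tree on $M_0$ whose extenders all have length greater than $\chi$. Then no model of $\mathcal T$ has a bad block.*

*Proof of the Claim.* Let $\theta>0$ be least such that $M_\theta$ has a bad block $B=M_\theta\|\tau$, and put $a=a_B$. By (F1) and minimality, $\mathrm{lh}(E_\zeta)<\tau$ for all $\zeta<\theta$. These lengths are successor cardinals, so they are below $a$.

We first find $\zeta<_{\mathcal T}\theta$ and a frame $B^0$ that is a passive initial segment of $M_\zeta$, such that $i_{\zeta,\theta}\restriction B^0:B^0\to B$ is a chain map.

*Case 1: the branch to $\theta$ drops.* Let $k$ be its final degree. By Lemma 8(2), $\rho_k(M_\theta)>a$. By (F2) and Lemma 8(1), $\nu_\theta=a$. So $\theta$ is a limit ordinal of cofinality $\omega$.

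Since $\mathrm{cf}(\tau)=\omega_1$, there is $\zeta$ on the branch, beyond all drops, such that the range of $i_{\zeta,\theta}$ contains $a$ and is cofinal in $\tau$. Let $B^0$ be the preimage of $B$. Each critical point is at most the current preimage of $a$, since otherwise that preimage would never move again and would be less than $a$. So Lemma 9 applies.

*Case 2: there is no drop and $\theta$ is a limit.* Choose $\zeta$ with $a\in\mathrm{ran}(i_{\zeta,\theta})$. This embedding is continuous at successor cardinals, so its range is cofinal in $\tau$. Lemma 9 applies as in Case 1.

*Case 3: there is no drop and $\theta$ is a successor.* Write $i:M_\zeta\to M_\theta=\mathrm{Ult}(M_\zeta,E)$. Put $\mu=\mathrm{crit}(E)$ and $\nu=\nu(E)<a$. Let $\sigma$ be least with $i(\sigma)\ge a$, so that $\sigma\ge\mu$.

Suppose $\sup i[\sigma]<a$. For $\xi<\sigma^{+M_\zeta}$ put
$$Y_\xi=\tau\cap\{i(F)(s):F\in M_\zeta|\xi,\ s\in[\nu]^{<\omega}\}.$$
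These sets increase and have union $\tau$. Apply $i$ to an enumeration of $M_\zeta|\xi$ of length $\sigma$. This shows that $Y_\xi$ is contained in a member of $M_\theta$ of size at most $\max(\nu,\sup i[\sigma])<a$ there, contradicting $(\dagger)$.

So $\sup i[\sigma]=a$. If $i(\sigma)>a$, then $\sigma$ has cofinality $\mu$ in $M_\zeta$, and $a$ has cofinality $\mu$ in $M_\theta$. This is impossible. Hence $i(\sigma)=a$, and Lemma 9 applies to $B^0=M_\zeta\|\sigma^{+M_\zeta}$.

In every case we now have a chain map $i:B^0\to B$. By Lemma 11, $i$ is continuous at $a_{B^0}$, and $B^0$ is a block that is neither tight nor thin. If $\mathrm{crit}(i)\ge\chi$, then $B^0$ is bad, contrary to the minimality of $\theta$.

So $\mu=\mathrm{crit}(i)<\chi$. Let $E$ be the first extender used in $i$. Since $\chi$ is a cardinal below $\mathrm{lh}(E)$, we have $\nu(E)\ge\chi$. All later critical points are therefore at least $\chi$. From $i(D_{B^0})=D_B$ we get
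$$i_E(D\cap\mu)\cap\chi=D\cap\chi.$$
By (F3), the restrictions $E\restriction\gamma$ for $\gamma<\chi$ belong to $K|\chi$. They witness that $\mu$ is $(D\cap\chi)$-strong there. This contradicts the choice of $\chi$ and proves the Claim.

Let $W$ be as in (K3), with $\Omega_0>\alpha^+$. By the Claim, $W$ has no bad block. Applying the Claim again, neither does any normal iterate of $W$ by extenders of length greater than $\chi$.

Suppose now that $K\|\alpha^+$ is not tight. We will find a bad block in such an iterate.

*A bad block in a hull.* Choose $X\prec V_{\Omega+\omega}$ such that:

* $\chi+1\subseteq X$, and $X$ contains $W$, $\alpha$ and a sequence witnessing non-tightness;
* $|X|<\alpha$ and $X^\omega\subseteq X$;
* $\sup(X\cap\alpha^+)$ has cofinality $\omega_1$.

Such an $X$ is the union of an $\omega_1$-chain of countably closed hulls of size $|\chi|^{\aleph_0}$ whose suprema below $\alpha^+$ strictly increase. Let $\pi:H\to X$ invert the transitive collapse, and put
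$$P=\pi^{-1}(W),\qquad\bar\alpha=\pi^{-1}(\alpha),\qquad \bar B=\pi^{-1}(K\|\alpha^+).$$
Then $\bar B$ is a block. It satisfies the first two clauses of badness, and it is not tight.

Suppose $Y_n,\gamma_n$ witness that $\bar B$ is thin. Fix $\langle\delta_m\rangle$ cofinal in $\bar\alpha$. Choose $Z_{n,m}\in\bar B$ of size at most $\gamma_n$ containing all $A\cap\delta_m$ with $A\in Y_n$. These countable sequences belong to $H$.

In $H$, at most $\gamma_n^{\aleph_0}<\bar\alpha$ sets $A\subseteq\bar\alpha$ satisfy $A\cap\delta_m\in Z_{n,m}$ for all $m$. So $H\models|\mathcal P(\bar\alpha)\cap\bar B|\le\bar\alpha$. This contradicts $o(\bar B)=\bar\alpha^{+H}$. Thus $\bar B$ is bad.

*The comparison.* The phalanx $(W,P,\chi)$, in which extenders with critical point below $\chi$ are applied to $W$, is iterable by copying with $(\mathrm{id},\pi)$. Compare it with $W$. All extenders used have length greater than $\chi$.

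By the standard argument [St1, §§6, 8], the last model on the phalanx side lies above $P$. Indeed, suppose it lay above $W$. By universality, neither main branch would drop and the last models would coincide. By the hull and definability properties, the two branch embeddings would agree on $W|\chi$. The one on the phalanx side has critical point below $\chi$, so their first extenders would be compatible. This is impossible in a comparison.

By universality of $W$, the branch from $P$ does not drop, and its last model $Q$ is an initial segment of the last model on the $W$ side. The critical points on this branch increase and are at least $\chi$.

Follow the branch as long as the next critical point is strictly below the current image of $\bar\alpha$. Let $B^*$ be the image of $\bar B$ at the stage reached. By Lemma 9, $\bar B\to B^*$ is a chain map. It is continuous at $\bar\alpha$ and is the identity below $\chi$. So $B^*$ is a block, and it is bad by Lemma 11.

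Any later critical point is at least $a_{B^*}$, so $B^*$ is a block of $Q$. It is therefore a bad block of the last model on the $W$ side, a contradiction. ∎

### 3.5 Proof of Theorem 3

**Theorem 13 (ZFC).** *Let $\Omega$ be measurable and $C\subseteq\Omega$ club. Suppose that for every $\beta\in C$, some forcing in $V_\Omega$ makes $\beta$ a singular strong limit cardinal. Then $M_n^\#(y)$ exists for all $n<\omega$ and all $y\in V_\Omega$.*

*Proof.* Suppose not, and let $K$ be as in Fact 7. We may assume $\min C>\sup x$. Each $\beta\in C$ is a limit cardinal. Applying (K2) in an extension where $\beta$ is a singular strong limit gives $\beta^{+K}=\beta^+$.

For $\beta\in\mathrm{acc}(C)$, consider the ZFC model
$$\mathcal L(\beta)=L[K|\beta^+,\,C\cap\beta].$$
Let $\alpha\in\mathrm{acc}(C)$ be least such that $\alpha$ is regular in $\mathcal L(\alpha)$. There is one because $\Omega$ is Mahlo. Then $\alpha$ is inaccessible in $K$, and $\alpha^{+\mathcal L(\alpha)}=\alpha^+$.

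Let $\beta\in\mathrm{acc}(C)\cap\alpha$. Take a level of $\mathcal L(\beta)$ that sees $\beta$ singular. Collapse a hull of it of size $\beta$ that contains $\beta+1$ and has transitive intersection with $\beta^+$. This shows that $\beta$ is singular in $L_\zeta[K\|\xi,C\cap\beta]$ for some $\xi,\zeta<\beta^+$. Hence there is a limit level $h(\beta)\in(\beta,\beta^+)$ such that
$$\beta\text{ is singular in every transitive model of }\mathsf{ZFC}^-\text{ containing }K|h(\beta)\text{ and }C\cap\beta.\tag{4}$$
Since $h(\beta)<\beta^{+K}$, we can choose $A_\beta\in\mathcal P(\beta)\cap K$ outside $K|h(\beta)$.

**Claim.** *For each $R\subseteq\alpha\times\alpha$ in $K$ there is a club $E_R\subseteq\mathrm{acc}(C)\cap\alpha$ such that $R$ catches no $(\beta,A_\beta)$ with $\beta\in E_R$. The assignment $R\mapsto E_R$ can be chosen in $\mathcal L(\alpha)$.*

To see this, choose $\xi<\alpha^+$ with $R\in K|\xi$ and $\rho_\omega(K|\xi)=\alpha$. In $\mathcal L(\alpha)$, form a continuous $\alpha$-chain of models $Y\prec H_{\alpha^+}$ of size less than $\alpha$. Require that they contain $R$, $K|\xi$ and $C\cap\alpha$, and that $Y\cap\alpha$ is an ordinal. Let $E_R$ be the resulting club of ordinals $\beta=Y\cap\alpha$.

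Fix such a $Y$, with transitive collapse $\bar Y$. By (F4), $K|\xi$ collapses to an initial segment $K|\bar\xi$. The model $\bar Y$ contains $C\cap\beta$ and considers $\beta$ regular. By (4), $\bar\xi<h(\beta)$.

So for $s<\beta$, the set $R_s\cap\beta$ lies in $K|h(\beta)$ and differs from $A_\beta$. By elementarity, $R_s$ meets $\beta$ whenever it is nonempty. This proves the Claim.

In $\mathcal L(\alpha)$, use diagonal intersections to build clubs $\langle E_\xi:\xi<\alpha^+\rangle$ in $\alpha$. Make them decreasing modulo bounded sets, and such that each $E_R$ contains a tail of some $E_\xi$.

Pass to an extension by a forcing in $V_\Omega$ in which $\alpha$ is a singular strong limit cardinal. By collapsing its cofinality, we may assume $\mathrm{cf}(\alpha)=\omega$. By (K2), $\alpha^+$ is preserved. We now find a sequence diagonalizing the clubs $E_\xi$. The existence of such sequences is due to Džamonja–Shelah [DS] and Gitik [Gi], and we include the short proof needed here.

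Fix $\langle\delta_n\rangle$ increasing and cofinal in $\alpha$, and put $b_\xi(n)=\sup(E_\xi\cap\delta_n)$. If $\xi<\xi'$, then $b_{\xi'}(n)\le b_\xi(n)$ for all large $n$.

The sequence $\langle b_\xi\rangle$ is eventually constant modulo finite sets. Otherwise it has a subsequence of length $(2^{\aleph_0})^+<\alpha$ whose terms are pairwise different modulo finite. Colour each pair by an $n$ at which the later function is smaller. The Erdős–Rado theorem then gives an infinite descending sequence of ordinals.

Let $\langle\beta_n\rangle$ represent the eventual value. It converges to $\alpha$, and each $E_R$ contains all but finitely many $\beta_n$. After discarding finitely many terms, all $A_{\beta_n}$ are defined. By the Claim, no $R\in K$ catches $(\beta_n,A_{\beta_n})$ infinitely often. This contradicts Proposition 12 in the extension. ∎

*Proof of Theorem 3.* Work in ZF. Let $U$ witness that $\kappa$ is measurable, and let $C\subseteq C_\kappa$ be a club of singular cardinals. Put $N=\mathrm{HOD}_{\{U,C\}}$. This is a model of ZFC containing $C$, and $U\cap N$ witnesses that $\kappa$ is measurable in $N$.

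For $\beta\in C$, take a cofinal $t\subseteq\beta$ of order type less than $\beta$. Then $\beta$ is a singular strong limit cardinal in $\mathrm{HOD}_{\{U,C,t\}}$. By Vopěnka's theorem, this model is a generic extension of $N$ by a copy of the algebra of $\mathrm{OD}_{U,C}$ subsets of $\mathcal P(\beta)$. That algebra is a wellorderable member of $V_\kappa$, so its size is less than $\kappa$.

Theorem 13 therefore applies in $N$, with $\Omega=\kappa$. ∎

## References

[AB] W. Adkisson and O. Ben-Neria, *On the strength of ultrafilters above choiceless large cardinals and their Prikry forcings*, arXiv:2511.07622.

[Ap] A. W. Apter, *AD and patterns of singular cardinals below Θ*, J. Symbolic Logic 61 (1996).

[BLS] D. Blue, P. B. Larson and G. Sargsyan, *Nairian models*, arXiv:2501.18958.

[DS] M. Džamonja and S. Shelah, *On squares, outside guessing of clubs and $I_{<f}[\lambda]$*, Fund. Math. 148 (1995).

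[Gi] M. Gitik, *Some results on the nonstationary ideal II*, Israel J. Math. 99 (1997).

[GHK] M. Gitik, Y. Hayut and A. Karagila, *The first measurable can be the first inaccessible cardinal*, arXiv:2401.02757.

[Go] G. Goldberg, *The Ultrapower Axiom*, De Gruyter, 2022.

[GS] G. Goldberg and G. Sargsyan, *Measures in Nairian models, I*, arXiv:2610.19088.

[Gr] S. Grigorieff, *Intermediate submodels and generic extensions in set theory*, Ann. of Math. 101 (1975).

[HK] Y. Hayut and A. Karagila, *Small measurable cardinals*, arXiv:2212.07973.

[IT] D. Ikegami and N. Trang, *∞-Borel codes in natural models of AD⁺*, preprint.

[KW] P. Koellner and W. H. Woodin, *Large cardinals from determinacy*, Handbook of Set Theory, Springer, 2010.

[MRT] R. Mohammadpour, O. Rajala and S. Thei, *A note on a theorem of Apter*, arXiv:2603.08915.

[MS] W. J. Mitchell and E. Schimmerling, *Weak covering without countable closure*, Math. Res. Lett. 2 (1995).

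[MSS] W. J. Mitchell, E. Schimmerling and J. R. Steel, *The covering lemma up to a Woodin cardinal*, Ann. Pure Appl. Logic 84 (1997).

[Sc] E. Schimmerling, *A core model toolbox and guide*, Handbook of Set Theory, Springer, 2010.

[St1] J. R. Steel, *The Core Model Iterability Problem*, Lecture Notes in Logic 8, Springer, 1996.

[St2] J. R. Steel, *An outline of inner model theory*, Handbook of Set Theory, Springer, 2010.
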